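\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The Response of a Self-Gravitating Moon to Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lunar response to gravitational waves (GWs) is calculated either with
Dyson's force or with the tidal force. The two are known to be equivalent for a
body without gravity. We show that this equivalence fails for a
self-gravitating body, and derive the missing terms of Dyson's force. The
completed force is equivalent to the tidal one for any shape, heterogeneity,
anisotropy, anelasticity and prestress. This holds through first order in the
ratio of body size to wavelength, and no such equivalence exists at second
order. For a sphere of uniform density, Dyson's force alone gives each
resonance an amplitude wrong by the factor $1-\omega_K^2/\omega_n^2$, where
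$\omega_K$ is Kelvin's frequency. We also derive the seismometer readout, which
contains a direct term fixed by the surface gravity and the moment of inertia.
Finally, we obtain the sharp asymptotic error of both normal-mode sums
truncated at a frequency $\Omega$. In units of the half-space response it is
$(2/\pi)\artanh(\omega/\Omega)$ for the Dyson sum, and it is cubic in
$\omega/\Omega$ for the tidal sum. A combination of the two cancels both
leading errors without additional modes.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Since the first observation of gravitational waves (GWs) \cite{LIGO}, much
effort has gone into reaching the frequencies below the terrestrial band. One
possibility, which goes back to Weber \cite{Weber}, is to monitor the
vibrations of a planetary body. Several lunar seismometer projects pursue this
idea between a millihertz and a hertz \cite{LGWA,LGWA2,Li}. To convert their
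records into GW strain, the response of the Moon has to be known.

Two force densities are in use for this purpose. In the transverse-traceless
(TT) coordinate, Dyson (\cite{Dyson}, hereafter Dy69) obtained
\begin{equation}
\vec f^{\,D}=\nabla\cdot(\mu\mathbf h),\nonumber
\end{equation}
with $\mu$ the shear modulus. (We use the sign appropriate to the spatial
metric $\delta_{ij}+h_{ij}$ \cite{Ma25}.) This force has been applied to
spherical \cite{BM,Ma19}, plane-layered \cite{Bi} and three-dimensional
\cite{Zhang} models. In the lab coordinate one uses instead the tidal force
\begin{equation}
\vec f^{\,B}=\tfrac12\rho\,\ddot{\mathbf h}\cdot\vec x,\nonumber
\end{equation}
where $\rho$ is the density.

Ashby and Dreitlein \cite{AD}, who treated a self-gravitating sphere in the lab
coordinate, noted that the two elastic problems are connected by a shift of the
displacement. Yan \emph{et al.} (\cite{Yan}, hereafter Ya24) derived the
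relation between the radial and horizontal response functions of a radially
heterogeneous sphere of radius $R$,
\begin{equation}
T_r^A=T_r^B-\tfrac12R,\qquad T_h^A=T_h^B-\tfrac14R. \label{eq:Yan}
\end{equation}
Here $A$ and $B$ label the TT and lab coordinates. They computed $T^A$ from
$\vec f^{\,D}$, identified it with the seismometer readout, and attributed the
numerical violation of Eq.~(\ref{eq:Yan}) at high frequencies mainly to the
truncation of the mode sums. Belgacem, Maggiore and Moreau \cite{BMM} derived
the coupling for anisotropic, inhomogeneous bodies on a flat background and
matched the two frames. Coordinate-independent treatments of laboratory
detectors are given in Refs.~\cite{Ratzinger,Gue}.

The Moon, however, is held together by its own gravity and is stressed before
any wave arrives. Relativistic elasticity \cite{Carter} covers this situation
in principle, and Hannibal and Warkall \cite{HW} pointed out that
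gravitationally bound matter feels a bulk force, which they estimated for
homogeneous bodies. Such a force has not entered the lunar calculations.
Majstorovi\'c, Vidal and Lognonn\'e \cite{Ma25} use gravitating modes with the
tidal force, assuming that the wave generates no change of gravity. A recent
proposal for GW tomography \cite{YH}, based on mode amplitudes measured to one
percent, omits self-gravity. To our knowledge, the complete TT force and TT
readout for such a body have not been given, nor has the size of the truncation
error.

We derive all three here. In Section~\ref{sec:theo} we obtain the complete
force, prove its equivalence to the tidal force, and determine the error of the
truncated mode sums. In Section~\ref{sec:app} we test the theory on exactly
solvable cases and derive the readout. Section~\ref{sec:con} collects the
results and their limitations. We work to first order in $\mathbf h$. Repeated
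Latin indices are summed, and a dot is a time derivative.

\section{\label{sec:theo}Theory}

We consider a bounded body in static equilibrium, with density $\rho$,
Newtonian potential $\Phi$ and symmetric prestress $\tau_{ij}$. We have
$\nabla^2\Phi=4\pi G\rho$. The force balance, including the condition at the
free surface, reads
\begin{equation}
\int\left(\tau_{ij}\partial_j\eta_i+\rho\,\vec\eta\cdot\nabla\Phi\right)dV=0
\label{eq:equil}
\end{equation}
for every vector field $\vec\eta$. We write
$\epsilon_{ij}(\vec\eta)=\frac12(\partial_i\eta_j+\partial_j\eta_i)$ and
$(\vec\xi,\vec\eta)=\int\rho\,\vec\xi\cdot\vec\eta\,dV$. Internal interfaces
are welded. Inviscid liquid layers are added in Section~\ref{sec:sphere}.

\subsection{Equations in the TT coordinate}

Take a plane wave $H_{ij}(t-\hat k\cdot\vec x/c)$, with $H_{ii}=0$ and
$H_{ij}\hat k_j=0$. Near the body, and through order $1/c$, it is
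\begin{equation}
h_{ij}=H_{ij}(t)-\frac{\hat k\cdot\vec x}{c}\,\dot H_{ij}(t). \label{eq:h}
\end{equation}
The metric containing both the wave and the field of the body is
\begin{equation}
ds^2=-(c^2+2\Phi_{\rm tot})dt^2+\gamma_{ij}dx^idx^j+\mathcal O(c^{-2}),
\end{equation}
with $\gamma_{ij}=\delta_{ij}+h_{ij}$.

At this order the $ij$ Einstein equations require $\gamma_{ij}$ to be Ricci
flat, which holds because $h_{ij}$ is linear in $\vec x$. The $ti$ equations
require $\partial_j\dot h_{ij}=\partial_i\dot h_{jj}$, and both sides vanish.
In the $tt$ equation the extrinsic curvature contributes only
$-\frac12\ddot h_{ii}+\mathcal O(h^2)$, which we can drop. What remains is
Poisson's equation in the metric $\gamma_{ij}$,
\begin{equation}
(\delta_{ij}-h_{ij})\partial_i\partial_j\Phi_{\rm tot}=4\pi G\rho_{\rm tot}.
\end{equation}

Let the particle labelled $\vec x$ be at $\vec y=\vec x+\vec\xi_A$. Since
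$\det\gamma=1$, we have $\rho_{\rm tot}=\rho-\nabla\cdot(\rho\vec\xi_A)$.
Therefore $\Phi_{\rm tot}=\Phi+\phi[\vec\xi_A]+\phi_h$, where
\begin{align}
\nabla^2\phi[\vec\xi\,]&=-4\pi G\,\nabla\cdot(\rho\vec\xi\,),\label{eq:phi}\\
\nabla^2\phi_h&=h_{ij}\partial_i\partial_j\Phi.\label{eq:phih}
\end{align}
Material quantities are set to zero outside the body, and their derivatives
include the delta functions at discontinuities. The gradients of both
potentials vanish at infinity, since there is no other external field. The
potential $\phi_h$ is present even when no particle moves: the wave changes the
distances over which the particles attract each other.

The strain is the change of proper distances,
\begin{equation}
E_{ij}=\tfrac12\left(\gamma_{kl}\partial_iy^k\partial_jy^l-\delta_{ij}\right)
\simeq\epsilon_{ij}(\vec\xi_A)+\tfrac12h_{ij}. \label{eq:E}
\end{equation}
The stress conjugate to it is $S_{ij}=\tau_{ij}+\Xi_{ijkl}E_{kl}$ \cite{DT}.
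The tensor $\Xi$ is symmetric in $ij$ and in $kl$, and may depend on position.
For an anelastic medium it acts by convolution in time. Under a virtual
displacement $\delta\vec y=\vec\eta$, the exact expression in Eq.~(\ref{eq:E})
gives
\begin{align}
\delta E_{ij}={}&\epsilon_{ij}(\vec\eta)
+\partial_{(i}\xi_A^k\,\partial_{j)}\eta_k\nonumber\\
&+h_{k(i}\partial_{j)}\eta_k+\tfrac12\eta_k\partial_kh_{ij}.
\end{align}
The proper acceleration of a particle has the covariant components
\begin{equation}
\mathcal A_i=\ddot\xi_A^i+\partial_i\Phi_{\rm tot}(\vec y). \label{eq:acc}
\end{equation}

The principle of virtual work is
$\int(\rho\mathcal A_i\eta_i+S_{ij}\delta E_{ij})dV=0$. Its zeroth order is
Eq.~(\ref{eq:equil}). Its first order is
\begin{equation}
(\ddot{\vec\xi}_A,\vec\eta)+a(\vec\xi_A,\vec\eta)
=\int\vec f^{\,A}\cdot\vec\eta\,dV. \label{eq:A}
\end{equation}
Here $a$ is the usual gravito-elastic energy form \cite{DT},
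\begin{align}
a(\vec\xi,\vec\eta)=\int\Big\{&\epsilon_{ij}(\vec\eta)\,\Xi_{ijkl}\,
\epsilon_{kl}(\vec\xi\,)+\tau_{ij}\partial_i\xi_k\partial_j\eta_k\nonumber\\
&+\rho\vec\eta\cdot\big[\nabla\phi[\vec\xi\,]
+(\vec\xi\cdot\nabla)\nabla\Phi\big]\Big\}dV, \label{eq:a}
\end{align}
and the complete TT force density is
\begin{align}
f^A_k={}&\partial_j\left(\tfrac12\Xi_{kjlm}h_{lm}+h_{ki}\tau_{ij}\right)
\nonumber\\
&-\tfrac12\tau_{ij}\partial_kh_{ij}-\rho\,\partial_k\phi_h. \label{eq:fA}
\end{align}

Lunar models are usually isotropic and hydrostatic, with
$\tau_{ij}=-p\delta_{ij}$. In that case $\Xi_{ijkl}$ is Hooke's tensor plus
$p(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl})$
\cite{DT}, so that $\frac12\Xi_{kjlm}h_{lm}=(\mu+p)h_{kj}$. The pressure
cancels from Eq.~(\ref{eq:fA}), leaving
\begin{equation}
\vec f^{\,A}=\nabla\cdot(\mu\mathbf h)-\rho\nabla\phi_h. \label{eq:fhyd}
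\end{equation}
The first term is the force of Dy69. The second acts throughout the body,
including its homogeneous and liquid parts.

\subsection{\label{sec:lab}Equations in the lab coordinate}

Define the vector field
\begin{equation}
\vec w=\tfrac12\mathbf H\vec x-\frac1{2c}\Big[(\hat k\cdot\vec x)\,
\dot{\mathbf H}\vec x-\tfrac12\hat k\,(\vec x\cdot\dot{\mathbf H}\vec x)\Big].
\label{eq:w}
\end{equation}
Direct differentiation gives
\begin{equation}
2\epsilon_{ij}(\vec w)=h_{ij},\qquad\nabla\cdot\vec w=0,\qquad
\nabla^2\vec w=0. \label{eq:wprop}
\end{equation}
By the first property, $\vec x+\vec w$ are Cartesian coordinates for
$\gamma_{ij}$. These are the lab coordinates. A free test mass moves in them by
$\vec w$, whose $1/c$ part is the known ``magnetic'' component of the motion
\cite{BG}. The lab description consists of the ordinary equations of seismology
with the tidal force $\rho\ddot{\vec w}$,
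\begin{equation}
(\ddot{\vec\xi}_B,\vec\eta)+a(\vec\xi_B,\vec\eta)=(\ddot{\vec w},\vec\eta).
\label{eq:B}
\end{equation}

We now compare Eqs.~(\ref{eq:A}) and (\ref{eq:B}). By Eq.~(\ref{eq:wprop}),
\begin{align}
\nabla^2(\vec w\cdot\nabla\Phi)&=h_{ij}\partial_i\partial_j\Phi
+4\pi G\,\vec w\cdot\nabla\rho,\nonumber\\
\nabla^2\phi[\vec w]&=-4\pi G\,\vec w\cdot\nabla\rho.\nonumber
\end{align}
The sum of the two functions solves Eq.~(\ref{eq:phih}), and its gradient
vanishes at infinity. Up to a constant, therefore,
\begin{equation}
\phi_h=\phi[\vec w]+\vec w\cdot\nabla\Phi. \label{eq:phiid}
\end{equation}

Next we add $\int\vec f^{\,A}\cdot\vec\eta\,dV$ to $a(\vec w,\vec\eta)$. The
terms with $\Xi$ cancel because $2\epsilon_{ij}(\vec w)=h_{ij}$. The terms with
the prestress give the integrand
\begin{align}
&\tau_{ij}\left[(\partial_iw_k-h_{ki})\partial_j\eta_k
-\tfrac12\eta_k\partial_kh_{ij}\right]\nonumber\\
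&\qquad=-\tau_{ij}\,\partial_j(\eta_k\partial_kw_i).\nonumber
\end{align}
By Eq.~(\ref{eq:phiid}), the gravitational terms give
\begin{equation}
\rho\vec\eta\cdot\left[\nabla\phi[\vec w]+(\vec w\cdot\nabla)\nabla\Phi
-\nabla\phi_h\right]=-\rho\,(\eta_k\partial_kw_i)\,\partial_i\Phi.\nonumber
\end{equation}
The integral of these two remainders vanishes by Eq.~(\ref{eq:equil}), applied
to the field $(\vec\eta\cdot\nabla)\vec w$. Hence
\begin{equation}
\int\vec f^{\,A}\cdot\vec\eta\,dV=-a(\vec w,\vec\eta)
\quad\text{for all }\vec\eta. \label{eq:key}
\end{equation}
It follows that $\vec\xi_A$ solves Eq.~(\ref{eq:A}) if and only if
\begin{equation}
\vec\xi_B=\vec\xi_A+\vec w \label{eq:equiv}
\end{equation}
solves Eq.~(\ref{eq:B}). This is our first main result. It uses no symmetry of
the body or of the material. It also holds at the resonances of an anelastic
body, provided that the complex moduli are used in $\vec f^{\,A}$ as well as in
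$a$.

The order in $1/c$ cannot be improved. If a displacement $\vec\xi_B$ in flat
space reproduces the strain (\ref{eq:E}), then
$h_{ij}=2\epsilon_{ij}(\vec\xi_B-\vec\xi_A)$, and $\gamma_{ij}$ must be flat.
But the spatial Ricci tensor of the full plane wave is
$-\frac12\nabla^2h_{ij}=-\ddot H_{ij}/2c^2$. No force in flat space can
therefore give the correct strain at order $c^{-2}$.

If the $1/c$ term is dropped, the equivalence extends to rotating or otherwise
moving bodies. Let $\mathbf L=1+\mathbf H/2$ and $\vec y_B=\mathbf L\vec y$.
Stress and self-gravity depend on distances measured with $\gamma$, which are
the Euclidean distances between the points $\vec y_B$. If $\vec F$ is the
resulting Euclidean force per unit mass, the TT equation of motion is
$d(\gamma\dot{\vec y})/dt=\mathbf L\vec F$. Its left side equals
$\mathbf L(\ddot{\vec y}_B-\ddot{\mathbf L}\vec y)+\mathcal O(h^2)$. Thus
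$\ddot{\vec y}_B=\vec F+\frac12\ddot{\mathbf H}\vec y_B$, which is the tidal
equation.

From here on we take a body at rest and a wave of angular frequency $\omega$.
We keep only the first term of $\vec w$ unless stated otherwise.

\subsection{\label{sec:sphere}Analytical expressions for a radially
heterogeneous sphere}

Consider an isotropic hydrostatic sphere with gravity $g(r)$, and let
$g_0=g(R)$. Put $Y=\hat e_r\cdot\mathbf H\hat e_r$, and let $\nabla_1$ be the
gradient on the unit sphere. The response functions of Ya24 are defined by
\begin{equation}
\vec\xi\,(R)=T_r\,Y\hat e_r+T_h\nabla_1Y.
\end{equation}
Since $\mathbf H\hat e_r=Y\hat e_r+\frac12\nabla_1Y$, the field $\vec w$ has
the coefficients $R/2$ and $R/4$. Equation~(\ref{eq:equiv}) thus shows that
Eq.~(\ref{eq:Yan}) holds for a gravitating sphere if $T^A$ is computed from the
complete force (\ref{eq:fhyd}).

To evaluate this force, set $\phi_h=q(r)Y$. Equation~(\ref{eq:phih}) becomes
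$q''+2q'/r-6q/r^2=g'-g/r$. Its regular, decaying solution is
\begin{equation}
q(r)=\frac1{r^3}\int_0^rg(s)\,s^3ds, \label{eq:q}
\end{equation}
as one checks using $q'=g-3q/r$. Because $q>0$, the new force is nonzero for
every spherical model. An integration by parts gives
\begin{equation}
q(R)=g_0R\left(\tfrac12-\tfrac34C\right), \label{eq:qR}
\end{equation}
where $C=I/MR^2$ is the moment-of-inertia factor.

With $\bm\sigma[\vec\xi\,]$ denoting Hooke's stress, the TT equation of the
sphere is
\begin{align}
\rho\ddot{\vec\xi}_A={}&\nabla\cdot(\bm\sigma[\vec\xi_A]+\mu\mathbf h)
-\rho\nabla(\phi[\vec\xi_A]+\phi_h)\nonumber\\
&-\rho\nabla(g\xi_A^r)+\rho g\,\hat e_r\nabla\cdot\vec\xi_A. \label{eq:sph}
\end{align}
This form also allows inviscid liquid layers. At their boundaries only
$\xi_A^r$ and $(\bm\sigma+\mu\mathbf h)\hat e_r$ need be continuous. The field
$\vec w$ is continuous and divergence-free, and it satisfies
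$\bm\sigma[\vec w]=\mu\mathbf h$ and $\phi[\vec w]+gw^r=\phi_h$. The
substitution (\ref{eq:equiv}) therefore turns both Eq.~(\ref{eq:sph}) and these
boundary conditions into their lab versions.

Write a quadrupole mode as $U_nY\hat e_r+V_n\nabla_1Y/\sqrt6$, with
$\int\rho(U_n^2+V_n^2)r^2dr=1$ and frequency $\omega_n$. Projecting
Eq.~(\ref{eq:fhyd}) on it, and then using Eq.~(\ref{eq:key}), we obtain the
corrected coupling coefficient
\begin{align}
\alpha^A_{2n}={}&\int_0^{R+}\mu'\Big(U_n+\frac{3}{\sqrt6}V_n\Big)r^2dr
\nonumber\\
&-\int_0^R\rho\Big(q'U_n+\frac{\sqrt6\,q}{r}V_n\Big)r^2dr\nonumber\\
={}&-\frac{\omega_n^2}{2}\int_0^R\rho\Big(U_n+\frac3{\sqrt6}V_n\Big)r^3dr.
\label{eq:alpha}
\end{align}
The first integral includes all jumps of $\mu$, with $V_n$ taken on the solid
side of a liquid boundary. Up to the sign convention, it is the coupling used
in Refs.~\cite{BM,Ma19,Yan,YH}.

\subsection{\label{sec:modes}Relation between the two normal-mode solutions}

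We return to a body of general shape, and now make three assumptions.
\begin{enumerate}
\item The body is a lossless solid, so that $a$ is symmetric.
\item Its surface $\Sigma_0$ and its finitely many interfaces $\Sigma_j$ are
smooth, closed and disjoint. On each side of them, $\rho>0$, $\Xi$ and $\tau$
are smooth up to the boundary.
\item The body is stable: $a(\vec\eta,\vec\eta)\ge0$, and
$\int|\nabla\vec\eta|^2dV\le c_1a(\vec\eta,\vec\eta)+c_2(\vec\eta,\vec\eta)$
for some constants $c_1$ and $c_2$.
\end{enumerate}
There is then a complete orthonormal set of modes $\vec s_n$ with frequencies
$\omega_n$. The results below also hold for a stable sphere with interior
liquid layers (see Appendix~\ref{app:weyl}).

Take the amplitude $\mathbf H$ to be real. Let $w_n=(\vec w,\vec s_n)$ and
$F_n=\int\vec f^{\,A}\cdot\vec s_n\,dV$. Equation~(\ref{eq:key}) says that
$F_n=-\omega_n^2w_n$. The two solutions truncated at the frequency $\Omega$ are
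\begin{equation}
\vec\xi_A^{\,\Omega}=\sum_{\omega_n\le\Omega}
\frac{F_n\vec s_n}{\omega_n^2-\omega^2},\quad
\vec\xi_B^{\,\Omega}=-\sum_{\omega_n\le\Omega}
\frac{\omega^2w_n\vec s_n}{\omega_n^2-\omega^2}.
\end{equation}
They violate Eq.~(\ref{eq:equiv}) by exactly
\begin{equation}
\vec\Delta\equiv\vec\xi_A^{\,\Omega}-(\vec\xi_B^{\,\Omega}-\vec w)
=\vec w-\sum_{\omega_n\le\Omega}w_n\vec s_n. \label{eq:Delta}
\end{equation}
The mismatch does not depend on $\omega$. It is the static correction familiar
from the mode-acceleration method of structural dynamics \cite{MAM}.

To find its size we need some local quantities. On either side of $\Sigma_j$,
with unit normal $\hat n$, the acoustic tensor is
\begin{equation}
\Gamma_{ik}=\Xi_{ijkl}n_jn_l+\tau_{jl}n_jn_l\,\delta_{ik}.
\end{equation}
It is positive definite by assumption 3. Let $\mathbf Z_j$ be the sum of the
impedances $(\rho\bm\Gamma)^{1/2}$ of the two sides, with only one side for
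$\Sigma_0$. The force $\vec f^{\,A}$ consists of a square-integrable part and a
traction $\vec t_j$ on each $\Sigma_j$. Because $\tau_{ij}n_j$ is continuous,
$\vec t_j$ is the jump of $\frac12(\Xi:\mathbf H)\hat n$ in the direction of
$\hat n$. On the free surface we define the velocity
\begin{equation}
\vec u=-\mathbf Z_0^{-1}\vec t_0=\tfrac12\mathbf Z_0^{-1}(\Xi:\mathbf H)\hat n,
\end{equation}
with $\hat n$ pointing outward. Up to a phase, $\vec u/\omega$ is the
half-space response of Dy69. For an isotropic sphere with surface wave speeds
$v_p$ and $v_s$, its radial and horizontal coefficients are
\begin{equation}
u_r=v_s^2/v_p,\qquad u_h=v_s/2. \label{eq:u}
\end{equation}

Let $\langle\vec\xi\,\rangle=\int_{\Sigma_0}\vec d\cdot\vec\xi\,dS$ be a
surface average with any fixed smooth weight $\vec d$. For a sphere, the
weights $Y\hat e_r$ and $\nabla_1Y$ select $T_r$ and $T_h$ themselves. In
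Appendix~\ref{app:weyl} we prove that, as $\Omega\to\infty$,
\begin{align}
N(\Omega)\equiv\sum_{\omega_n\le\Omega}F_n\langle\vec s_n\rangle
&=-\frac{2\Omega}{\pi}\langle\vec u\rangle+o(\Omega),\label{eq:weyl}\\
\sum_{\omega_n\le\Omega}F_n^2=\frac{2\Omega}{\pi}\sum_j\int_{\Sigma_j}
&\vec t_j\cdot\mathbf Z_j^{-1}\vec t_j\,dS+o(\Omega).\label{eq:weyl2}
\end{align}
By the second formula, the mean coupling strength per unit frequency is
asymptotically fixed by the discontinuities alone, however strongly the modes
are mixed by smooth heterogeneity.

The three quantities $\langle\vec\Delta\rangle$,
$\langle\vec\xi_A^{\,\Omega}-\vec\xi_A\rangle$ and
$\langle\vec\xi_B^{\,\Omega}-\vec\xi_B\rangle$ all have the form
$-\int_{s>\Omega}K(s)\,dN(s)$. Their respective kernels are
\begin{equation}
K=\frac1{s^2},\qquad\frac1{s^2-\omega^2},\qquad
\frac{\omega^2}{s^2(s^2-\omega^2)}.\nonumber
\end{equation}
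Put $\nu=\omega/\Omega$ and suppose $\nu\le\nu_0<1$. Then $|K|+s|K'|$ is
$\mathcal O(s^{-2})$ for the first two kernels and $\mathcal O(\omega^2s^{-4})$
for the third. After an integration by parts, the remainder in
Eq.~(\ref{eq:weyl}) contributes $o(1/\Omega)$ to the first two quantities and
$o(\nu^2/\Omega)$ to the third. The leading term gives elementary integrals.
Uniformly in $\nu\le\nu_0$, we obtain our second main result,
\begin{align}
\langle\vec\Delta\rangle&=\frac{2\langle\vec u\rangle}{\pi\Omega}
+o(1/\Omega),\label{eq:errD}\\
\langle\vec\xi_A^{\,\Omega}-\vec\xi_A\rangle
&=\frac{2\langle\vec u\rangle}{\pi\omega}\artanh\nu+o(1/\Omega),
\label{eq:errA}\\
\langle\vec\xi_B^{\,\Omega}-\vec\xi_B\rangle
&=\frac{2\langle\vec u\rangle}{\pi\omega}(\artanh\nu-\nu)+o(\nu^2/\Omega).
\label{eq:errB}
\end{align}
At fixed $\omega$, the TT sum converges as $\Omega^{-1}$ and the tidal sum as
$\Omega^{-3}$. These rates are exact whenever $\langle\vec u\rangle\ne0$.

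Since $\vec\Delta$ is known from the retained modes, it can be used to remove
the error. Define
\begin{equation}
\vec\xi_A^{\,*}=\vec\xi_A^{\,\Omega}-\frac{\artanh\nu}{\nu}\,\vec\Delta.
\label{eq:star}
\end{equation}
By Eqs.~(\ref{eq:equiv}) and (\ref{eq:Delta}),
\begin{equation}
\vec\xi_A^{\,*}-\vec\xi_A=(\vec\xi_B^{\,\Omega}-\vec\xi_B)
-\Big(\frac{\artanh\nu}{\nu}-1\Big)\vec\Delta.\nonumber
\end{equation}
The last bracket is $\mathcal O(\nu^2)$, and the leading terms of
Eqs.~(\ref{eq:errD}) and (\ref{eq:errB}) cancel. Therefore
\begin{equation}
\langle\vec\xi_A^{\,*}-\vec\xi_A\rangle=o(\omega^2/\Omega^3),
\end{equation}
which is asymptotically smaller than the error of either original sum.

\section{\label{sec:app}Analytical test and application}

We first solve a case in which the error of Dyson's force can be found exactly.
We then evaluate the truncation error for a published model, and finally
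determine what a seismometer records. All numbers below come from inserting
parameters into closed formulae.

\subsection{\label{sec:uniform}Sphere of uniform density}

Let the density be uniform, while the moduli have arbitrary radial profiles and
may be complex. Equation~(\ref{eq:q}) gives $q=g_0r^2/5R$, so that
\begin{equation}
\nabla\phi_h=\omega_K^2\vec w,\qquad\omega_K^2=\frac{4g_0}{5R}.
\end{equation}
Thus $\vec f^{\,D}=\vec f^{\,A}+\rho\omega_K^2\vec w$. The last term is
$-\omega_K^2/\omega^2$ times the tidal force. By linearity, the response to
Dyson's force alone is
$\vec\xi_D=(1-\omega_K^2/\omega^2)\vec\xi_B-\vec w$, or
\begin{align}
T_r^D&=\left(1-\omega_K^2/\omega^2\right)T_r^B-\tfrac12R,\nonumber\\
T_h^D&=\left(1-\omega_K^2/\omega^2\right)T_h^B-\tfrac14R. \label{eq:TD}
\end{align}
Equation~(\ref{eq:Yan}) therefore fails for $\vec f^{\,D}$, and each resonance
has an amplitude wrong by the factor $1-\omega_K^2/\omega_n^2$.

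For the mass and radius of the Moon, $\omega_K/2\pi=0.137$~mHz. The deficit is
then $1.9\%$ for a mode at $1$~mHz, which exceeds the best amplitude precision
considered in Ref.~\cite{YH}. For the mass and radius of the Earth,
$\omega_K/2\pi=0.177$~mHz, and the deficit is $33\%$ at the $0.309$~mHz of the
mode ${}_0S_2$. These are uniform-density estimates. For a realistic density
profile one should use Eq.~(\ref{eq:alpha}).

A liquid sphere provides a test. With $\mu=0$, Dyson's force vanishes and
$\vec\xi_D=0$. Our relation then gives
\begin{equation}
\vec\xi_B=\frac{\omega^2\,\vec w}{\omega^2-\omega_K^2},\qquad
\vec\xi_A=\frac{\omega_K^2\,\vec w}{\omega^2-\omega_K^2}. \label{eq:liquid}
\end{equation}
The pole lies at Kelvin's frequency for the quadrupole oscillation of a liquid
globe \cite{Kelvin}, as it must. In the TT coordinate this resonance is driven
entirely by $\phi_h$.

\subsection{Accuracy of lunar calculations}

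The homogeneous test model of Ya24 has $R=1000$~km, $v_p=8$~km/s and
$v_s=4$~km/s, and is truncated at $n=400$. The usual mode count
$\Omega\simeq n\pi/(R/v_p+R/v_s)$ gives $\Omega/2\pi\simeq0.53$~Hz. The leading
term of Eq.~(\ref{eq:errD}) is then an offset of $0.38$~km in both components.
This offset is present at all frequencies, although it stands out only where
the response is small.

At $0.1$~Hz, the leading errors (\ref{eq:errA}) and (\ref{eq:errB}) are $12\%$
and $0.14\%$ of the half-space response. The mismatch is thus almost entirely
an error of the TT sum, which is the one used for the sensitivity curves of
Ya24. To bring the leading error down to $1\%$, the TT sum needs
$\Omega\simeq64\,\omega$ and the tidal sum needs $\Omega\simeq2.8\,\omega$.

For a realistic Moon, Eq.~(\ref{eq:Delta}) holds at every cutoff. The
asymptotic formulae, with the surface values in Eq.~(\ref{eq:u}), should be
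applied only once the retained modes resolve the top layer of the model.

The finite wavelength also requires care in the lab coordinate. The $1/c$ term
of $\vec w$ is of order $\omega R^2/4c$ per unit strain, or $1.6$~km for the
Moon at $0.1$~Hz. The signal left after subtracting $\vec w$ is of order
$v_s/\omega$, or $6$~km for $v_s=4$~km/s. The two become equal near $0.2$~Hz.
The $1/c$ term must therefore be kept in both the force and the subtraction, or
dropped from both.

\subsection{Observables and calibration}

An accelerometer measures the proper acceleration (\ref{eq:acc}) along its
axis. Let the unperturbed axis be $\hat b$. The ground carries it into
\begin{equation}
\vec e=\hat b+(\hat b\cdot\nabla)\vec\xi_A-\bm\Lambda\hat b.
\end{equation}
Unit length in the metric $\gamma$ requires the symmetric part of $\bm\Lambda$
to be the strain $\mathbf E$. The antisymmetric part is a linear function of
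$\mathbf E$ that describes the mounting. The first-order change of
$\mathcal A_ie^i$ is
\begin{align}
\delta\mathcal A&=\hat b\cdot(\ddot{\vec\xi}_A+\nabla\psi)
-\nabla\Phi\cdot\bm\Lambda\hat b,\label{eq:read}\\
\psi&=\phi[\vec\xi_A]+\phi_h+\vec\xi_A\cdot\nabla\Phi.\nonumber
\end{align}
By Eqs.~(\ref{eq:phiid}) and (\ref{eq:equiv}), we have
$\psi=\phi[\vec\xi_B]+\vec\xi_B\cdot\nabla\Phi$,
$E_{ij}=\epsilon_{ij}(\vec\xi_B)$ and
$\ddot{\vec\xi}_A=\ddot{\vec\xi}_B-\ddot{\vec w}$. The two coordinates thus
predict the same reading for any body and any mounting. The reading reduces to
$\hat b\cdot\ddot{\vec\xi}_A$, as in Ya24, when gravity is neglected.

For a sphere, write the vertical reading as $-\omega^2T_r^{\rm obs}Y$ and the
horizontal one as $-\omega^2T_h^{\rm obs}\,\hat b\cdot\nabla_1Y$. Let $P^AY$
and $P^BY$ be the surface values of $\phi[\vec\xi_A]$ and $\phi[\vec\xi_B]$.

A horizontal sensor that tilts with the ground has $\bm\Lambda\hat b$ parallel
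to $\hat b$, so the last term of Eq.~(\ref{eq:read}) vanishes. For a vertical
sensor that term is $-g_0\partial_r\xi_B^r$, and it combines with
$\partial_r\psi$ to give $\partial_r\phi[\vec\xi_B]+g'\xi_B^r$. The jumps of
these two terms at the surface cancel. We may therefore evaluate them just
outside, where $\phi\propto r^{-3}$ and $g\propto r^{-2}$. This yields
\begin{align}
T_r^{\rm obs}&=T_r^A+\frac{2g_0T_r^B+3P^B}{\omega^2R},\nonumber\\
T_h^{\rm obs}&=T_h^A-\frac{g_0T_r^B+P^B}{\omega^2R}. \label{eq:obs}
\end{align}

The tidal potential is $\omega^2r^2Y/4$, so the frequency-dependent Love
numbers are $h_2=-4g_0T_r^B/\omega^2R^2$ and $k_2=4P^B/\omega^2R^2$. In lab
variables, Eq.~(\ref{eq:obs}) becomes
\begin{align}
T_r^{\rm obs}&=T_r^B-\tfrac12R\left(1+h_2-\tfrac32k_2\right),\nonumber\\
T_h^{\rm obs}&=T_h^B-\tfrac14R\left(1+k_2-h_2\right). \label{eq:love}
\end{align}
The brackets are the classical gravimetric and tilt factors of tidal theory
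\cite{Melchior}. Recovering them from the TT calculation is a second test.

In TT variables a new term appears. Equations~(\ref{eq:phiid}) and
(\ref{eq:qR}) give $P^B=P^A-\frac34Cg_0R$, and we obtain our third main result,
\begin{align}
T_r^{\rm obs}&=T_r^A+\frac{2g_0T_r^A+3P^A}{\omega^2R}
+\frac{g_0}{\omega^2}\Big(1-\frac{9C}{4}\Big),\nonumber\\
T_h^{\rm obs}&=T_h^A-\frac{g_0T_r^A+P^A}{\omega^2R}
-\frac{g_0}{\omega^2}\Big(\frac12-\frac{3C}{4}\Big). \label{eq:direct}
\end{align}
The middle terms are the usual free-air, tilt and potential corrections
\cite{DT}. The last terms would be recorded even by an instrument at rest in
the TT coordinate. They depend on the interior only through $C$. For the Moon,
with $C=0.393$ \cite{Williams}, they correspond to accelerations of $0.19$ and
$0.33~\mathrm{m\,s^{-2}}$ per unit strain. They are negligible at $0.1$~Hz. At
low frequencies, where $\vec\xi_A\to-\vec w$, they cancel the $\omega^{-2}$
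divergence of the middle terms.

The liquid sphere gives a last test. Inserting Eq.~(\ref{eq:liquid}) and
$P^B=-\frac35g_0T_r^B$ into Eq.~(\ref{eq:obs}), we find
\begin{equation}
T_r^{\rm obs}=\frac{g_0}{2(\omega^2-\omega_K^2)},\qquad T_h^{\rm obs}=0.
\end{equation}
The horizontal reading has to vanish, because the proper acceleration of a
liquid is $-\nabla p/\rho$, which is normal to its free surface. It does so
even though $T_h^A\neq0$.

\section{\label{sec:con}Summary and conclusions}

Dyson's force is incomplete for a self-gravitating body. The complete force is
Eq.~(\ref{eq:fA}), and it is equivalent to the tidal force without any
restriction on shape, anisotropy, anelasticity or prestress. The equivalence
includes the first finite-wavelength correction, which is as far as a
flat-space description can go. For spherical models, the change amounts to one
more radial integral in each mode coupling [Eq.~(\ref{eq:alpha})] and to the
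readout formula (\ref{eq:direct}). We estimate these effects at the percent
level for the Moon near $1$~mHz, and at tens of percent for the gravest mode of
the Earth.

In the decihertz band the truncation of the mode sums matters more. The
mismatch between the two sums is independent of frequency, and its asymptotic
size is set by the material at the surface. Equations~(\ref{eq:errA}) and
(\ref{eq:errB}) show that it is mostly an error of the TT sum. The tidal sum,
or better Eq.~(\ref{eq:star}), gives the TT displacement far more accurately
from the same modes.

We have treated self-gravity at Newtonian order. The truncation laws are
asymptotic statements for lossless, piecewise smooth models, and for an
aspherical body they concern surface averages rather than a single station. How
high the cutoff must be for a Moon with a thin, strongly scattering regolith
remains to be determined numerically.

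\appendix

\section{\label{app:weyl}Detailed derivation of Eqs.~(\ref{eq:weyl}) and
(\ref{eq:weyl2})}

We follow Carleman's strategy \cite{Carleman}: we estimate the response at a
large imaginary frequency $i\lambda$, and then apply a Tauberian theorem. Call
a linear functional a \emph{load} if it has the form
\begin{equation}
f(\vec\eta)=\sum_j\int_{\Sigma_j}\vec t_j\cdot\vec\eta\,dS
+\int\vec f_0\cdot\vec\eta\,dV,
\end{equation}
with $\vec t_j$ smooth and $\vec f_0$ square integrable. Both the TT force and
the average $\langle\cdot\rangle$ are loads. We first show that any two real
loads $f$ and $f'$ satisfy
\begin{equation}
\sum_n\frac{f(\vec s_n)f'(\vec s_n)}{\omega_n^2+\lambda^2}
=\frac{J(f,f')}{\lambda}+\mathcal O(\lambda^{-3/2}), \label{eq:res}
\end{equation}
where
$J(f,f')=\sum_j\int_{\Sigma_j}\vec t_j^{\,\prime}\cdot\mathbf Z_j^{-1}\vec
t_j\,dS$.

Let $\|\cdot\|$ be the $L^2$ norm on the body. Put
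$a_\lambda=a+\lambda^2(\cdot,\cdot)$ and
$\|\vec\eta\|_\lambda^2=a_\lambda(\vec\eta,\vec\eta)$. For large $\lambda$,
assumption 3 gives
\begin{equation}
\|\nabla\vec\eta\|+\lambda\|\vec\eta\|=\mathcal O(1)\,\|\vec\eta\|_\lambda.
\end{equation}
The trace inequality bounds $\int_{\Sigma_j}|\vec\eta|^2dS$ by a constant times
$\|\vec\eta\|(\|\vec\eta\|+\|\nabla\vec\eta\|)$. Hence every load obeys
\begin{equation}
|f(\vec\eta)|=\mathcal O(\lambda^{-1/2})\,\|\vec\eta\|_\lambda.
\label{eq:dual}
\end{equation}
Let $\vec\zeta$ solve $a_\lambda(\vec\zeta,\vec\eta)=f(\vec\eta)$ for all
$\vec\eta$. Expanding it in modes shows that the left side of
Eq.~(\ref{eq:res}) equals $f'(\vec\zeta)$. The series converges absolutely, by
the case $f=f'$ and the Cauchy--Schwarz inequality.

We approximate $\vec\zeta$ by boundary layers. On each side of $\Sigma_j$, let
$z\ge0$ be the distance from it, and set
\begin{equation}
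\vec\zeta_0=\frac{\chi(z)}{\lambda}\,e^{-\lambda z\mathbf M}\,
\mathbf Z_j^{-1}\vec t_j,\qquad\mathbf M=(\rho\bm\Gamma^{-1})^{1/2}.
\end{equation}
The coefficients are evaluated at the nearest point of $\Sigma_j$, on the side
in question. The smooth cutoff $\chi$ equals one near $z=0$ and vanishes
outside a fixed thin collar. The field $\vec\zeta_0$ is continuous across
$\Sigma_j$. With $\nabla_\parallel$ the tangential gradient, integration in $z$
gives
\begin{align}
\|\vec\zeta_0\|+\|\nabla_\parallel\vec\zeta_0\|
&=\mathcal O(\lambda^{-3/2}),\nonumber\\
\|z\partial_z\vec\zeta_0\|+\lambda\|z\vec\zeta_0\|
&=\mathcal O(\lambda^{-3/2}),\nonumber\\
\|\partial_z\vec\zeta_0\|+\|\nabla_\parallel\partial_z\vec\zeta_0\|
&=\mathcal O(\lambda^{-1/2}). \label{eq:bl}
\end{align}

In $a_\lambda(\vec\zeta_0,\vec\eta)$, each of the following contributions is
$\mathcal O(\lambda^{-3/2})\|\vec\eta\|_\lambda$.
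\begin{enumerate}
\item The gravitational terms of Eq.~(\ref{eq:a}). They are at most a constant
times $\|\vec\zeta_0\|\,\|\vec\eta\|$, because $\nabla\nabla\Phi$ is bounded
and $\|\nabla\phi[\vec\xi\,]\|\le4\pi G\|\rho\vec\xi\,\|$.
\item The terms containing $\nabla_\parallel\vec\zeta_0$, by the first line of
Eq.~(\ref{eq:bl}).
\item The terms pairing $\partial_z\vec\zeta_0$ with
$\nabla_\parallel\vec\eta$. We integrate by parts along the closed surfaces of
constant $z$. By the third line of Eq.~(\ref{eq:bl}), the result is
$\mathcal O(\lambda^{-1/2})\|\vec\eta\|$.
\item The error made in the remaining terms by freezing the coefficients and
the volume element at $z=0$. These change by $\mathcal O(z)$, so the second
line of Eq.~(\ref{eq:bl}) applies.
\end{enumerate}
What is left on each side of $\Sigma_j$ is
\begin{equation}
\int_{\Sigma_j}dS\int dz\left(\partial_z\vec\eta\cdot\bm\Gamma\,
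\partial_z\vec\zeta_0+\lambda^2\rho\,\vec\eta\cdot\vec\zeta_0\right).
\end{equation}
We integrate by parts in $z$. Since $\bm\Gamma\mathbf M^2=\rho$, the volume
term vanishes except where $\chi$ varies, and there it is exponentially small.
The boundary term is
$\int\vec\eta\cdot(\rho\bm\Gamma)^{1/2}\mathbf Z_j^{-1}\vec t_j\,dS$. Summed
over the sides, it equals $\int\vec\eta\cdot\vec t_j\,dS$.

The volume part of $f(\vec\eta)$ is
$\mathcal O(\lambda^{-1})\|\vec\eta\|_\lambda$. Altogether,
\begin{equation}
a_\lambda(\vec\zeta-\vec\zeta_0,\vec\eta)
=\mathcal O(\lambda^{-1})\,\|\vec\eta\|_\lambda.
\end{equation}
The choice $\vec\eta=\vec\zeta-\vec\zeta_0$ gives
$\|\vec\zeta-\vec\zeta_0\|_\lambda=\mathcal O(\lambda^{-1})$. By
Eq.~(\ref{eq:dual}),
$f'(\vec\zeta)=f'(\vec\zeta_0)+\mathcal O(\lambda^{-3/2})$. Direct evaluation
gives $f'(\vec\zeta_0)=J(f,f')/\lambda+\mathcal O(\lambda^{-3/2})$. This proves
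Eq.~(\ref{eq:res}).

We now use the Tauberian theorem for Stieltjes transforms (Ref.~\cite{BGT},
Theorem 1.7.4) in the following form. If $m$ is a positive measure on
$[0,\infty)$ and $\sqrt y\int dm(t)/(t+y)\to J\ge0$ as $y\to\infty$, then
$m([0,t])/\sqrt t\to2J/\pi$ as $t\to\infty$. We apply it to the masses
$f(\vec s_n)^2$ placed at $t=\omega_n^2$, and find
\begin{equation}
\sum_{\omega_n\le\Omega}f(\vec s_n)^2=\frac{2\Omega}{\pi}J(f,f)+o(\Omega).
\label{eq:taub}
\end{equation}
For the TT force this is Eq.~(\ref{eq:weyl2}). Next let $f$ be the TT force and
$f'=\langle\cdot\rangle$, for which $J(f,f')=-\langle\vec u\rangle$. Applying
Eq.~(\ref{eq:taub}) to $f+f'$ and to $f-f'$, and subtracting, gives
Eq.~(\ref{eq:weyl}).

Finally, consider a stable hydrostatic sphere with a solid surface and interior
liquid layers. We restrict all fields to the form
$U(r)Y\hat e_r+V(r)\nabla_1Y$. The function $U$ is continuous, while in a
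liquid $V$ is only required to be square integrable. The derivatives of $U$
cancel between the last two terms of Eq.~(\ref{eq:sph}), so the gravitational
part of $a$ is again bounded in $L^2$. The elastic energy of a liquid controls
the divergence $(U'+2U/r-6V/r)Y$. Hence
$\|U'\|=\mathcal O(1)\|\vec\eta\|_\lambda$ in each collar, and
Eq.~(\ref{eq:dual}) holds for loads whose tangential part acts on the solid
side. The TT force is such a load.

On the liquid side of an interface we use the impedance
$\rho v_p\,\hat n\hat n$ and the radial trial field
\begin{equation}
\vec\zeta_0=\frac{\chi(z)}{\lambda}\,e^{-\lambda z/v_p}\,
(\hat n\cdot\mathbf Z_j^{-1}\vec t_j)\,\hat n.
\end{equation}
The estimates above then involve no derivative of $V$ in the liquid, and they
go through unchanged. The sums over $n$ are to be read as spectral integrals,
with the low-frequency spectrum of the liquid counted among the retained modes.
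Equations~(\ref{eq:weyl}) and (\ref{eq:weyl2}) follow as before.

\end{document}
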